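# Fortuitous ABJM Operators at Every Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortuitous operators in weakly coupled ABJM theory have been enumerated, dressed with gravitons and continued in $N$ at the lowest few ranks and energies. We solve the spin-$\frac12$ cohomology problem at every rank and every energy. The fortuitous classes are counted by a closed generating function, and we give explicit representatives together with a finite test for fortuity. The result includes all of the lightest fortuitous operators at each $N$. It also gives an exact no-hair theorem: a class at rank $N$ which descends from rank $N_{\max}$, and from no higher rank, can be dressed by exactly those scalar multi-gravitons which are non-zero at rank $2N-1-N_{\max}$. Finally, we obtain infinitely many fortuitous trajectories of the two-loop Hamiltonian and prove that the lightest ones at each rank have simple zeros.

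## 1 Introduction

A supersymmetric black hole in anti-de Sitter space has more microstates than a gas of gravitons can supply. In the weakly coupled gauge theory, the missing states are sought among cohomology classes of a supercharge $Q$ that are closed only because finite matrices obey trace relations [1]. These classes are called *fortuitous*, while those that stay closed at all ranks are called *monotone* [2]. Given a fortuitous class, one can ask which gravitons may dress it [3] and how it lifts when the rank is varied [4].

In ABJM theory [5], fortuity begins at low energy [6, 7]. The most detailed study is that of Behan and Pipolo de Gioia [8]. They counted fortuitous states for $N=2,3$ up to $E+J=6$ and tested dressings case by case. They also followed 18 highest-weight operators with $N\le4$ and $E+J\le5$ as functions of $N$. At general $N$, Choi, Choi and Kim [9] constructed a fortuitous multiplet from the product of a baryon and an antibaryon. To our knowledge, neither a complete count nor a complete dressing rule has been available at general $N$.

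This paper obtains both in the sector $J=\frac12$, which contains 13 of those 18 operators. The results hold for every rank and every level.

1. Theorem 1 gives the full spin-$\frac12$ fortuitous spectrum, also for unequal ranks. The lightest fortuitous operators of any spin have $E+J=N+1$, and there are $\binom{N+2}{3}$ of them. Only the $N^2$ operators of [9] factor into baryons.
2. Theorem 2 determines, for every class in this sector, exactly which scalar multi-gravitons can dress it.
3. Theorem 3 turns the spectrum into zeros of the anomalous dimensions. It also gives the planar limit of the lowest eigenvalue in an infinite sequence of charge sectors.

In $\mathcal N=4$ Super Yang-Mills, recent work has shown that fortuitous classes exist at every rank [10] and that high powers of a scalar discriminant remove fortuity [11]. Our method is different and relies on the quiver having two nodes. Each node has its own trace relations, and $Q$ identifies the two sets in cohomology. Fortuitous classes arise from their differences.

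We use the leading interacting supercharge at large Chern-Simons level $k$, so monopole operators are absent. We do not treat $J\ge1$, and we do not find the Hamiltonian eigenvectors in closed form.

Section 2 sets up the problem and section 3 solves it. Section 4 treats dressings and section 5 treats the Hamiltonian. Section 6 compares with published data and section 7 concludes. One lemma is proved in appendix A.

## 2 One-Fermion Operators in ABJM Theory

### 2.1 Supercharge actions

We follow the conventions of [8]. The unbarred letters $\phi_a,\psi^a$ are $N\times M$ matrices and the barred letters $\bar\phi^a,\bar\psi_a$ are $M\times N$ matrices, with $a=1,2$ and $N\le M$. ABJM theory has $M=N$, and $M>N$ is the ABJ theory [12]. The supercharge obeys the Leibniz rule, annihilates the scalars and acts on fermions by

$$Q\psi^a=\phi_1\bar\phi^a\phi_2-\phi_2\bar\phi^a\phi_1,\qquad Q\bar\psi_a=\bar\phi^1\phi_a\bar\phi^2-\bar\phi^2\phi_a\bar\phi^1 .\tag{2.1}$$

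Scalars have $J=0$, fermions have $J=\frac12$ and each derivative adds one unit. An operator with $L$ barred and $L$ unbarred letters has R-charge $H_1=L$ and *level* $n=E+J=L+2J$. The supercharge preserves $n$ and lowers $J$ by $\frac12$. We write $[a,b]$ for the $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ representation of dimension $(a+1)(b+1)$.

Let $V_J$ be the space of formal multi-traces of non-empty words with spin $J$. Let $I_J\subset V_J$ consist of those that vanish at ranks $(N,M)$. Every element of $V_0$ is closed, so there is no fortuity at spin zero. At spin $\frac12$, the cohomology modulo monotone classes is

$$\mathcal F_{N,M}=\frac{\{v\in V_{1/2}:Qv\in I_0\}}{\ker Q+I_{1/2}},\qquad \mathcal F_N\equiv\mathcal F_{N,N}.\tag{2.2}$$

Exact operators lie in $\ker Q$, so derivatives never enter. By the usual Hodge argument, (2.2) is isomorphic to the space of fortuitous BPS operators of spin $\frac12$. For $M\neq N$, monotone means closed when both ranks are large.

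### 2.2 Scalar gravitons

Treat the scalars as commuting and set $z_{ab}=\phi_a\bar\phi^b$. These generate the conifold ring

$$R=\mathbb C[z_{ab}]/(q),\qquad q=z_{11}z_{22}-z_{12}z_{21}.$$

Its degree $n$ part is $R_n=[n,n]$, and we put $R_+=\bigoplus_{n\ge1}R_n$. Let $\mathcal A$ be the span of commuting monomials with one more $\phi$ than $\bar\phi$. Let $\mathcal B$ be the span of those with one more $\bar\phi$ than $\phi$.

By (2.1), neighbouring $\phi$'s or neighbouring $\bar\phi$'s can be exchanged at the cost of an exact term. Two scalar words with the same endpoints and the same commutative image therefore differ by $Q$ of a combination of one-fermion words. It follows that $QV_{1/2}$ is the kernel of the surjection

$$\pi:V_0\to\Lambda\equiv\mathrm{Sym}(R_+),\qquad \mathrm{Tr}\,W\mapsto p(w).$$

Here $w$ is the image of $W$, and $p(w)$ is the corresponding generator of $\Lambda$.

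For words $W_i$ that all start and end at the same node, define

$$\Phi_d(W_1,\dots,W_d)=\sum_{\sigma\in S_d}\mathrm{sgn}(\sigma)\,\mathrm{Tr}_\sigma(W_1,\dots,W_d),$$

where $\mathrm{Tr}_\sigma$ has one trace for each cycle of $\sigma$. Sorting permutations by the position of one extra word gives

$$\mathrm{Tr}(W_0)\,\Phi_d(W_1,\dots,W_d)=\Phi_{d+1}(W_0,\dots,W_d)+\sum_{i=1}^d\Phi_d(W_1,\dots,W_0W_i,\dots,W_d).\tag{2.3}$$

Set $m(w_1,\dots,w_d)=\pi\Phi_d(W_1,\dots,W_d)$. This equals $p(w_1)\cdots p(w_d)$ plus terms with fewer traces. The $m$'s labelled by multisets of monomials in $R_+$ therefore form a basis of $\Lambda$. It is a standard basis of multisymmetric functions [13].

Let $K_d$ be the span of the $m$'s with at least $d$ entries, which is an ideal by (2.3). On diagonal $r\times r$ matrices, $m$ becomes a sum over distinct diagonal positions. Evaluation on such matrices thus embeds $\Lambda/K_{r+1}$ in the integral domain $R^{\otimes r}$. We call $\Lambda/K_{r+1}$ the *chiral ring at rank $r$*.

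We will also use the determinant

$$\mathcal D(f)=\exp p\big(\log(1+f)\big)=\sum_{d\ge0}\frac{m(f,\dots,f)}{d!},\qquad \mathcal D(f)\mathcal D(g)=\mathcal D(f+g+fg),\tag{2.4}$$

defined for $f,g\in R_+$ as a series in the level.

### 2.3 Trace relations at two nodes

A multi-trace with $2L$ letters is specified by two permutations in $S_L$, one for the index contractions at each node, modulo relabelling of the letters. Relabelling preserves the matrix blocks of $\mathbb C[S_L]$. Hence $V_J$ splits into blocks labelled by pairs of Young diagrams $(\mu_1,\mu_2)$ with $L$ boxes [15].

By Schur-Weyl duality, the kernel of $\mathbb C[S_L]\to\mathrm{End}((\mathbb C^N)^{\otimes L})$ is the sum of the blocks with more than $N$ rows. It is also the two-sided ideal generated by the antisymmetrizer on $N+1$ lines [14]. Therefore

$$I_J=I_J^{(1)}+I_J^{(2)},$$

where $I^{(1)}$ has more than $N$ rows in $\mu_1$ and $I^{(2)}$ has more than $M$ rows in $\mu_2$. Each of these is an ideal preserved by $Q$.

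In terms of diagrams, $I^{(1)}$ is spanned by those with an antisymmetrizer on $N+1$ lines at the first node. Likewise $I^{(2)}$ has an antisymmetrizer on $M+1$ lines at the second node. Their intersection is spanned by diagrams containing both.

## 3 Enumeration Through Trace Relations

**Theorem 1.** *As a representation of $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ graded by level,*

$$\mathcal F_{N,M}\;\cong\bigoplus_{j=M-N+1}^{N}\mathrm{Sym}^{N-j}(R_+)\{2j\},\tag{3.1}$$

*where $\{2j\}$ raises the level by $2j$. In particular, spin-$\frac12$ fortuity occurs if and only if $M<2N$. For ABJM theory,*

$$\sum_{N\ge1}\zeta^N\,\mathrm{Tr}_{\mathcal F_N}\Big[x^{E+J}y_+^{H_2+H_3}y_-^{H_2-H_3}\Big]=\frac{\zeta x^2}{1-\zeta x^2}\prod_{n\ge1}\prod_{i,l=0}^{n}\frac1{1-\zeta x^ny_+^{\,n-2i}y_-^{\,n-2l}}.\tag{3.2}$$

Here $H_2\pm H_3$ are the weights under the two $\mathfrak{su}(2)$ factors. Equation (3.2) is the generating function of (3.1) for $M=N$. The proof of (3.1) occupies the next four subsections.

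### 3.1 Reduction to a commutative problem

**Lemma 1.** *The map $\pi$ induces isomorphisms $I_0^{(1)}/QI^{(1)}_{1/2}\cong K_{N+1}$ and $I_0^{(2)}/QI^{(2)}_{1/2}\cong K_{M+1}$.*

*Proof.* A line leaving an antisymmetrizer passes through a non-empty word before it returns. So $I_0^{(1)}$ is spanned by multi-traces times $\Phi_{N+1}$. By (2.3), it is spanned by the $\Phi_d$ with $d>N$.

Replacing an entry of $\Phi_d$ by a word with the same image changes it by $Q\Phi_d(\dots,\Theta,\dots)$, where $\Theta$ has one fermion. This lies in $QI^{(1)}_{1/2}$. Hence $m(w_1,\dots,w_d)\mapsto\Phi_d(W_1,\dots,W_d)$ is a well-defined surjection from $K_{N+1}$ to the quotient, and $\pi$ inverts it. The second node is identical. ∎

**Proposition 1.** *Let $K'=\pi\big(I_0^{(1)}\cap I_0^{(2)}\big)$. Then $\mathcal F_{N,M}\cong K_{M+1}/K'$ as a $\Lambda$-module.*

*Proof.* Applying $Q$ identifies (2.2) with $(I_0\cap\ker\pi)/QI_{1/2}$. This is the connecting map of the holographic covering [2].

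Write $Qv=r_1-r_2$ with $r_i\in I_0^{(i)}$. Then $\kappa=\pi r_1=\pi r_2$ lies in $K_{M+1}$. The splitting is ambiguous by $I_0^{(1)}\cap I_0^{(2)}$, so $\kappa$ is defined modulo $K'$. It vanishes on $QI_{1/2}$.

By Lemma 1, every $\kappa\in K_{M+1}$ occurs. If $\kappa\in K'$, we can adjust the splitting so that $\kappa=0$. Lemma 1 then gives $r_i\in QI^{(i)}_{1/2}$, so the class of $v$ is trivial. All of these maps commute with multiplication by scalar operators. ∎

### 3.2 A test for fortuity

For $w,w'\in R_+$, $a\in\mathcal A$ and $b\in\mathcal B$, define $f_{s,t}\in R_+$ by

$$1+f_{s,t}=(1+sw)(1+tw')+st\,ab.\tag{3.3}$$

**Lemma 2.** *$K'$ is spanned by the coefficients of $s^it^l$ in $\mathcal D(f_{s,t})$ with $i>N$ and $l>M$.*

*Proof.* Lift $w,w',a,b$ to combinations of words $W,W',A,B$, and consider

$$\det(1+\mathcal X)=\sum_d\frac{\Phi_d(\mathcal X,\dots,\mathcal X)}{d!},\qquad \mathcal X=\begin{pmatrix}sW&sA\\-tB&tW'\end{pmatrix}.$$

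Since $\log\det=\mathrm{Tr}\log$, its image under $\pi$ is $\mathcal D(f_{s,t})$.

The coefficient of $s^it^l$ has an antisymmetrizer on $i$ lines at the first node and another on $l$ lines at the second. It is a sum over $r$, with non-zero coefficients, of diagrams containing $r$ copies each of $A$ and $B$, $i-r$ copies of $W$ and $l-r$ copies of $W'$. The listed coefficients therefore lie in $K'$.

Conversely, take any diagram with both antisymmetrizers. It is a multi-trace times a diagram in which words of these four types run between the antisymmetrizers. The latter is symmetric in the words of each type, because exchanging two of them costs two signs. Rescaling $A$ separates the values of $r$, and polarization then gives all such diagrams. So the coefficients with $(i,l)=(N+1,M+1)$ generate $K'$ as an ideal.

It remains to see that the listed coefficients span an ideal. By (2.4), multiplying $\mathcal D(f_{s,t})$ by $p(g)$ is the first-order effect of multiplying (3.3) by $1+\epsilon g$. This is achieved by

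$$w\to w+\epsilon gw+\epsilon g/s,\qquad a\to a+\epsilon ga.$$

It turns a coefficient of type $(i,l)$ into a combination of types $(i,l)$ and $(i+1,l)$. ∎

A linear functional $\ell$ on one level of $\Lambda$ defines a polynomial $P(f)=\ell(\mathcal D(f))$ in the components of $f\in R_+$. Every polynomial of that level arises from exactly one $\ell$. Write $P_d$ for the part of degree $d$ in $f$, so that

$$P_d(f)=\ell(m(f,\dots,f))/d!.$$

Then $\ell$ annihilates $K_{d+1}$ exactly when $\deg P\le d$.

Call $P$ *admissible* if $P(f_{s,t})$ never contains a monomial $s^it^l$ with $i>N$ and $l>M$. Proposition 1 and Lemma 2 give, at each level,

$$\mathcal F_{N,M}^*=\{\text{admissible }P\}\big/\{P:\deg P\le M\}.\tag{3.4}$$

We write $P[\mathcal O]$ for the resulting pairing with a class $\mathcal O$.

### 3.3 An upper bound

Let $u^{ab}z_{ab}$ be the linear part of $f$, and put $\delta(f)=\det u$.

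**Lemma 3.** *If $P$ is admissible of degree $d>M$, then $\delta^{d-N}$ divides $P_d$.*

*Proof.* The coefficient of $t^d$ in $P(f_{s,t})$ is $P_d(w'+s(ww'+ab))$. Its degree in $s$ must be at most $N$. By homogeneity,

$$P_d(\epsilon w'+ww'+ab)=O(\epsilon^{d-N}).\tag{3.5}$$

The linear part of $ww'+ab$ has rank at most one. Hence $\delta(\epsilon w'+ww'+ab)=c\,\epsilon+O(\epsilon^2)$, where $c$ is a non-zero polynomial in $w',a,b$.

Write $P_d=\delta^eP'$ with $P'$ not divisible by $\delta$. If $e<d-N$, then (3.5) forces $P'(ww'+ab)=0$ identically.

Truncate $R_+$ at the level of $P$. The map $(w,w',a,b)\mapsto ww'+ab$ takes values in the irreducible hypersurface $\delta=0$. At $w=w'=z_{22}$, $a=\phi_1$, $b=\bar\phi^1$, its differential has image

$$z_{22}R_++\phi_1\mathcal B+\bar\phi^1\mathcal A .$$

This contains every monomial of $R_+$ except $z_{22}$, so it has codimension one. The image of the map is therefore dense in the hypersurface. Then $\delta$ divides $P'$, which is a contradiction. ∎

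Setting $d=N+j$, the leading part of $P$ must be $\delta^jP'$ with $P'$ homogeneous of degree $N-j$. In particular $M-N<j\le N$.

### 3.4 Saturating the bound

Let $\Box=\partial_{11}\partial_{22}-\partial_{12}\partial_{21}$ act on polynomials in $z$. Let $\hat f$ be the unique harmonic polynomial representing $f\in R_+$. Define

$$T_j(f)=\Box^j\Big[(1+\hat f)^j\log(1+\hat f)\Big]_{z=0}.\tag{3.6}$$

This is an $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ invariant polynomial of level $2j$.

The coefficient of $f^{2j}$ in $(1+f)^j\log(1+f)$ is $(-1)^{j-1}j!\,(j-1)!/(2j)!$. Also $\Box^j(u^{ab}z_{ab})^{2j}=(2j)!\,\delta^j$. Thus $T_j$ has degree $2j$, with leading part

$$(-1)^{j-1}j!\,(j-1)!\;\delta^j.\tag{3.7}$$

**Lemma 4.** *$T_j(f_{s,t})$ contains no monomial $s^it^l$ with both $i>j$ and $l>j$.*

*Proof.* The claim is polynomial in the data, so we may assume that $a$ and $b$ have non-zero linear parts. Write $a=a^c\phi_c$ and $b=b^e\bar\phi^e$, and lift the coefficients $a^c,b^e\in R$ to polynomials in $z$. Then

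$$1+\hat f_{s,t}=\alpha\beta+st\,h,\qquad \alpha=1+s\hat w,\qquad\beta=1+t\hat w'.$$

Here $h$ is independent of $s,t$ and lies in the ideal $\mathfrak a=(a^cz_{ce}b^e,\,q)$.

Expand the bracket in (3.6) in powers of $h$. Appendix A shows that $\Box^jG(0)=0$ for all $G\in\mathfrak a^{j+1}$, so only powers $r\le j$ contribute. These terms are

$$(st\,h)^r(\alpha\beta)^{j-r}\Big[\tbinom jr(\log\alpha+\log\beta)+c_r\Big]$$

with constants $c_r$. The part with $\log\alpha$ has degree at most $j$ in $t$. The rest has degree at most $j$ in $s$. ∎

*Proof of Theorem 1.* Let $P'$ be homogeneous of degree $N-j$. Then $P'(f_{s,t})$ has degree at most $N-j$ in each of $s$ and $t$, so Lemma 4 makes $T_jP'$ admissible. By (3.7), these products realize every leading part allowed by Lemma 3. Induction on the degree now shows that

$$T_jP',\qquad M-N<j\le N,\tag{3.8}$$

form a basis of (3.4) when $P'$ runs over a basis of polynomials of degree $N-j$. Those polynomials are dual to $\mathrm{Sym}^{N-j}(R_+)$, and $T_j$ is a singlet of level $2j$. ∎

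This also gives a finite test. An operator with $Q\mathcal O\in I_0$ is fortuitous exactly when it pairs non-trivially with one of the polynomials (3.8) at its level.

### 3.5 Explicit representatives

Lift $f\in R_+$ to a combination of words $X=\phi_aY^a$, and set $X'=Y^a\phi_a$. Since $X\phi_c$ and $\phi_cX'$ have the same commutative image, reordering letters with (2.1) produces $\Theta_c$ with

$$Q\Theta_c=X\phi_c-\phi_cX'.$$

Define

$$\Omega(\rho)=\sum_{i,l\ge0}\frac{(-1)^{i+l+1}\rho^{i+l+2}}{i+l+2}\,\mathrm{Tr}\big(X^i\,\Theta_c\,X'^{\,l}\,Y^c\big).$$

At fixed $i+l=r-2$, the $Q$-variations of the traces telescope to $\mathrm{Tr}X^r-\mathrm{Tr}X'^{\,r}$. Hence

$$Q\Omega=\log\det(1+\rho X)-\log\det(1+\rho X').$$

Now define operators $\mathcal O_d(f)$ by

$$\sum_d\rho^d\,\mathcal O_d(f)=\Omega(\rho)\int_0^1d\tau\;\det(1+\rho X)^\tau\det(1+\rho X')^{1-\tau}.\tag{3.9}$$

Acting with $Q$ turns the integrand into a total $\tau$-derivative, giving $\det(1+\rho X)-\det(1+\rho X')$. For $d>M$, the coefficient of $\rho^d$ is a relation at the first node minus a relation at the second. Proposition 1 assigns $\mathcal O_d(f)$ the class $m(f,\dots,f)/d!$, so

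$$P[\mathcal O_d(f)]=P_d(f).\tag{3.10}$$

The operators $\mathcal O_d(f)$ with $M<d\le2N$ therefore span $\mathcal F_{N,M}$.

For linear $f=u^{ab}z_{ab}$, we can take $Y^a=u^{ab}\bar\phi^b$ and $\Theta_c=\epsilon_{ac}u^{ab}\psi^b$. Then

$$\mathrm{Tr}\big(X^i\Theta_cX'^{\,l}Y^c\big)=\det u\;\epsilon_{be}\mathrm{Tr}\big(X^i\psi^bX'^{\,l}\bar\phi^e\big).$$

For $M=N$, it follows that $\mathcal O(u)\equiv\mathcal O_{N+1}(f)/\det u$ is a polynomial of degree $N-1$ in $u$. It satisfies $(\delta P')[\mathcal O(u)]=P'(u)$.

**Corollary 1.** *In ABJM theory, no fortuitous operator of any spin has level below $N+1$. Those at level $N+1$ have spin $\frac12$ and form*

$$\mathrm{Sym}^{N-1}[1,1]=[N-1,N-1]\oplus[N-3,N-3]\oplus\cdots.\tag{3.11}$$

*A basis is given by the coefficients of $\mathcal O(u)$. No summand after the first can be represented by a sum of baryon-antibaryon products.*

*Proof.* If $\mathcal O$ is fortuitous, then $Q\mathcal O$ is a non-zero relation with $L+1$ barred letters. This requires $L\ge N$, so $n\ge N+2J$ with $J\ge\frac12$. Theorem 1 and the pairing above give (3.11) and its basis.

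A baryon contains at least $N$ unbarred letters and an antibaryon at least $N$ barred ones. At $L=N$, each factor is therefore a determinant-like contraction of $N$ letters, symmetric in its scalars. With one fermion, the product lies in

$$[N,0]\otimes[0,N-1]\otimes[1,0]$$

or its mirror image. These contain only $[N\pm1,N-1]$ and $[N-1,N\pm1]$. ∎

The first summand of (3.11) is the multiplet of [9]. The failure of the $N=3$ singlet to factorize was observed in [8].

## 4 Dressing by Gravitons

From now on $M=N$. Every relation at rank $N'\ge N$ also holds at rank $N$, so there is a restriction map $\mathcal F_{N'}\to\mathcal F_N$. For a non-zero class $\mathcal O\in\mathcal F_N$, let $N_{\max}(\mathcal O)$ be the largest $N'$ for which $\mathcal O$ lies in the image of this map.

### 4.1 An exact no-hair theorem

**Theorem 2.** *Every non-zero $\mathcal O\in\mathcal F_N$ has $N\le N_{\max}\le2N-1$, and all of these values occur. For a scalar multi-graviton $G$, the product $G\mathcal O$ is fortuitous if and only if $G$ is non-zero in the chiral ring at rank*

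$$2N-1-N_{\max}(\mathcal O).$$

At rank zero, only the constant term of $G$ survives.

*Proof.* Let $\mathcal F^j$ be the image of $K_{N+j}$ in $\mathcal F_N=K_{N+1}/K'$. By Proposition 1, it is the image of $\mathcal F_{N+j-1}$.

The dual of $\mathcal F^j/\mathcal F^{j+1}$ is the space of leading parts of admissible polynomials of degree $N+j$. These are the $\delta^jP'$. Hence

$$\mathcal F^j/\mathcal F^{j+1}\cong\mathrm{Sym}^{N-j}(R_+)\{2j\},\qquad\mathcal F^{N+1}=0.\tag{4.1}$$

This proves the first statement. Now take $\mathcal O\in\mathcal F^j\setminus\mathcal F^{j+1}$, so that $2N-1-N_{\max}=N-j$.

*Allowed dressings.* By (2.4), multiplication by $\mathcal D(g)$ is dual to $P(f)\mapsto P(f+g+fg)$. On leading parts this is $f\mapsto(1+g)f$, which leaves $\delta$ unchanged. So $\mathcal D(g)$ acts on (4.1) as multiplication by $(1+g)^{\otimes(N-j)}$, which is its value at rank $N-j$.

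The coefficients of $\mathcal D(g)$ span $\Lambda$, so every $G$ acts on (4.1) through its value at that rank. Since $R^{\otimes(N-j)}$ is a domain, $G\mathcal O\ne0$ whenever this value is non-zero.

*Disallowed dressings.* We must show that $K_{N-j+1}K_{N+j}\subset K'$. This product is spanned by coefficients of $s^it^l$ with $i+l>2N$ in

$$\mathcal D(sw)\mathcal D(tw')=\mathcal D(sw+tw'+st\,ww').$$

Evaluate a basis element $T_{j'}P'$ from (3.8) on this argument. Each power of $s$ or $t$ comes with a factor of level at least one, so $T_{j'}$ has total degree at most $2j'$ in $(s,t)$. The factor $P'$ has total degree at most $2(N-j')$. The sum is at most $2N$, so all of the pairings vanish. ∎

Two consequences are immediate.

- Any scalar multi-graviton that vanishes at rank $N-1$, such as $\det(\phi_1\bar\phi^1)$, annihilates all of $\mathcal F_N$.
- The classes with $N_{\max}=2N-1$ form a single singlet at level $2N$. It admits no scalar hair.

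### 4.2 $\mathrm U(2)_k\times\mathrm U(2)_{-k}$ gauge group

At $N=2$ we can also decide every linear combination of dressings. Equation (3.9) gives

$$\mathcal O(u)=u^{ab}\mathcal O_{ab}=\tfrac13\epsilon_{be}\mathrm{Tr}\big(X\psi^b\bar\phi^e+\psi^bX'\bar\phi^e\big)-\tfrac12\epsilon_{be}\mathrm{Tr}(\psi^b\bar\phi^e)\,\mathrm{Tr}X .$$

**Corollary 2.** *Every class in $\mathcal F_2$ has the form $G^{ab}\mathcal O_{ab}$ with $G^{ab}\in\Lambda$. Let $g^{ab}(z)$ be polynomials representing the rank-one values of $G^{ab}$. The class is trivial if and only if $g^{ab}z_{ab}=qh$ for a polynomial $h$ with $h(0)=0$.*

*Proof.* By Theorem 2, only the rank-one values matter. The image of the class in $\mathcal F^1/\mathcal F^2\cong R_+$ is $g^{ab}z_{ab}$. If this vanishes, then $g^{ab}z_{ab}=qh$ and the class lies in $\mathcal F^2$. That space is one-dimensional, sits at level 4 and is detected by $T_2$.

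Writing $f_n$ for the level $n$ part of $f$, we have

$$T_2=-2\delta^2+\Box^2(f_1^2\hat f_2)+(\text{degree}\le2).$$

For linear $f$ and $g$, use

$$\widehat{fg}=fg-\tfrac12\Box(fg)\,q,\qquad \Box^2(f^3g)=12\,\delta(f)\,\Box(fg),\qquad\Box^2(qf^2)=12\,\delta(f).$$

The part of $\partial_\epsilon T_2(f+\epsilon g+\epsilon fg)|_{\epsilon=0}$ that is cubic in $f$ is then $(-4+12-6)\,\delta(f)\Box(fg)$. By (3.10),

$$T_2[p(g)\mathcal O(u)]=2\,\Box(fg).$$

Since $\Box q=2$, our class pairs with $T_2$ to give $4h(0)$. This proves the criterion. It also shows that dressings reach both $\mathcal F^1/\mathcal F^2$ and $\mathcal F^2$. ∎

## 5 Beyond Cohomology

### 5.1 Hamiltonian as a function of $N$

The two-loop Hamiltonian is $H=\frac14\{Q,Q^\dagger\}$, continued in $N$ as in [4, 8]. On scalar operators, $Q^\dagger$ is a third-order differential operator in the matrix entries. Its action on formal multi-traces is therefore polynomial in $N$. At integer $N$ it maps $I_0$ into $I_{1/2}$.

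Let $B_n$ be the level $n$ part of $QV_{1/2}$. The map $Q$ identifies the action of $H$ on $V_{1/2}/\ker Q$ with

$$h_n(N)=\tfrac14QQ^\dagger\big|_{B_n}.$$

The eigenvalues of $h_n(N)$ are thus spin-$\frac12$ anomalous dimensions.

We need one fact about the inner product [15]. At each node, Wick contractions insert the central element $\sum_\sigma N^{\mathrm{cycles}(\sigma)}\sigma$. The blocks $(\mu_1,\mu_2)$ are therefore orthogonal. On each one, the norm is a fixed positive form multiplied by $c_{\mu_1}(N)c_{\mu_2}(N)$, where

$$c_\mu(N)=\prod_{\text{boxes}}(N+\text{column}-\text{row}).\tag{5.1}$$

At level $n$, the norm is positive on $V_0$ for real $N>n-1$ and on $V_{1/2}$ for real $N>n-2$.

### 5.2 Infinitely many trajectories

**Theorem 3.** *Fix $n\ge2$, and let $d_n(N_*)$ be the dimension of $\mathcal F_{N_*}$ at level $n$, as given by (3.2).*

*(a) All eigenvalues of $h_n(N)$ are positive for real $N>n-1$. At each positive integer $N_*$, at least $d_n(N_*)$ of them vanish. In particular, $\prod_{N_*}(N-N_*)^{d_n(N_*)}$ divides the non-zero polynomial $\det h_n(N)$.*

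*(b) For $N>n-2$, the eigenvalues can be labelled so that they are real analytic. Exactly $\binom{N_*+2}{3}$ of them vanish at $N_*=n-1$, and each has a simple zero with positive slope.*

*(c) For $n\ge3$, consider the charges $(J,H_1,H_2,H_3)=(\frac12,n-1,n-2,0)$. The lowest eigenvalue $\gamma(N)$ of $h_n(N)$ with these charges is continuous for $N\ge n-1$ and vanishes at $N=n-1$. With $\lambda=N/k$,*

$$\lim_{N\to\infty}\gamma(N)/\lambda^2=8\sin^2(\pi/n),\tag{5.2}$$

*and the corresponding planar eigenspace is single-trace.*

*Proof.* (a) For $N>n-1$ both norms are positive, so $QQ^\dagger$ is positive definite on the image of $Q$.

At an integer $N_*$, the operator $h_n(N_*)$ maps $B_n\cap I_0$ into its subspace $QI_{1/2}$. By (2.2), this subspace has codimension $d_n(N_*)$. The kernel of $h_n(N_*)$ has at least that dimension, which bounds the order of the zero of the determinant from below.

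(b) For $N>n-2$, the eigenvalues are those of the Hermitian form $\frac14\|Qv\|^2$ on $V_{1/2}/\ker Q$, measured against the positive quotient norm. Both forms are analytic in $N$. By Rellich's theorem [16], the eigenvalues can be chosen analytic and first-order perturbation theory applies.

At $N_*=n-1$ and level $n$ we have $I_{1/2}=0$. The null space of the form is then the level $n$ part of $\mathcal F_{N_*}$, whose dimension is $\binom{N_*+2}{3}$ by (3.11). The slopes are the eigenvalues of $\frac14\partial_N\|Qv\|^2$ restricted to this space.

Among diagrams with $n$ boxes, only the single column has $c_\mu(n-1)=0$. That zero is simple, with positive derivative, and all other $c_\mu(n-1)$ are positive. So $\partial_N\|Qv\|^2>0$ unless $Qv$ lies in the block where both diagrams are columns. That block transforms as $[n,n]$, which does not appear in (3.11).

(c) Continuity and the zero follow from (b), since (3.11) contains $[n-2,n-2]$.

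In the planar limit, $H/\lambda^2$ acts on each scalar trace as $\sum_i(1-\mathsf P_{i,i+2})$, where $\mathsf P_{i,i+2}$ exchanges two letters [17]. This is a pair of decoupled Heisenberg chains with zero total momentum.

The scalar operators with our charges contain one $\phi_2$ and one $\bar\phi^2$. If these lie in different traces, the energy is zero. If they lie in one trace with $2L$ letters, they are magnons of momenta $\pm2\pi r/L$ and the energy is $8\sin^2(\pi r/L)$.

The planar Hamiltonian is positive on $B_n$, so it has exactly the non-zero energies from this list. Among them, with $2\le L\le n$, the smallest has $L=n$ and $r=\pm1$. ∎

Part (c) concerns the lowest eigenvalue at each $N$. We have not excluded a level crossing at which it changes analytic branch.

## 6 Comparison to Known CFT Data

Expanding (3.2) gives the following spin-$\frac12$ partition functions:

$$Z_2=x^3[1,1]+x^4\big([0,0]+[2,2]\big)+\sum_{n\ge5}x^n[n-2,n-2],$$

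$$\begin{aligned}Z_3={}&x^4\big([0,0]+[2,2]\big)+x^5\big(2[1,1]+[1,3]+[3,1]+[3,3]\big)\\&+x^6\big(2[0,0]+[4,0]+[0,4]+3[2,2]+[2,4]+[4,2]+2[4,4]\big)+\dots,\end{aligned}$$

$$\begin{aligned}Z_4={}&x^5\big([1,1]+[3,3]\big)+x^6\big(2[0,0]+[2,0]+[0,2]+[4,0]+[0,4]\\&\qquad\qquad\qquad\qquad\quad+3[2,2]+[2,4]+[4,2]+[4,4]\big)+\dots.\end{aligned}$$

The computer results of [8] provide independent checks of each theorem.

- **Counting.** Through $x^6$, the series $Z_2$ and $Z_3$ agree with every term with $H_1=E+J-1$ in the partition functions of [8]. Through $x^5$, the three series contain 13 irreducible representations. These are the 13 spin-$\frac12$ trajectories listed there.
- **Restriction.** By (4.1), the image of $\mathcal F_3\to\mathcal F_2$ is one singlet. It was found in [8] that the $N=3$ singlet survives at $N=2$ while the $[2,2]$ does not.
- **Dressing.** By Corollary 2, the product of $\mathcal O_{ab}$ with $\mathrm{Tr}(\phi\bar\phi)$ is fortuitous in $[0,0]$ and $[2,2]$, but not in $[2,0]$ or $[0,2]$. At higher levels only the fully symmetric scalar dressing survives. This agrees with all of the scalar dressings tested at $N=2$.
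- **Trajectories.** The non-zero roots of the characteristic polynomials in [8] have a product containing $N^2-4$ at level 3. At level 4 it contains $(N^2-4)(N^2-9)$ in both representations. For $n=3,4,5$, equation (5.2) gives $6$, $4$ and $5-\sqrt5$, which are the lowest planar values reported in those sectors.

The formula also predicts behaviour that the small ranks did not show. At $N=4$ there are 100 classes at level 6. Dressing the 20 classes at level 5 with the four lightest gravitons gives at most 80 of them. At least 20 classes at level 6 must therefore be new core operators.

## 7 Conclusion

We have determined the spin-$\frac12$ fortuitous cohomology of weakly coupled ABJM theory at all ranks and levels. It is controlled by the difference between the trace relations at the two nodes. A single integer $j$ fixes both the highest rank $N+j-1$ from which a class descends and the rank $N-j$ of the chiral ring that can dress it. The same classes produce infinitely many zeros of the continued Hamiltonian.

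At fixed $N$, the number of these states grows only polynomially with the level. This sector alone therefore cannot account for black hole entropy. Corollary 1 shows that most of the lightest operators are not baryon-antibaryon products, but it does not decide whether they are strongly fortuitous in the full sense of [9]. Our results also do not address higher-loop lifting, or small $k$, where monopoles can remove fortuitous classes [18].

The decomposition $I=I^{(1)}+I^{(2)}$ holds at every spin. Extending Theorem 1 to $J\ge1$ requires the higher cohomology of these two ideals and of their intersection. That is the natural next step.

## A A Gaussian lemma

**Lemma 5.** *Let $a^c,b^e\in\mathbb C[[z]]$, and suppose that the vectors $(a^1,a^2)$ and $(b^1,b^2)$ are non-zero at $z=0$. Put $\mathfrak a=(a^cz_{ce}b^e,\,q)$. Then $\Box^jG(0)=0$ for all $G\in\mathfrak a^{j+1}$.*

*Proof.* Define the formal Gaussian average

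$$\mathbb E(G)=\sum_{j\ge0}\frac{\hbar^j}{j!}\,\Box^jG(0).$$

Commuting $\Box$ past a coordinate gives $\mathbb E(G\,\partial_{ab}q)=\hbar\,\mathbb E(\partial_{ab}G)$. For any formal vector field $\xi$, it follows that

$$\mathbb E\big(\xi(q)\,G\big)=\hbar\,\mathbb E\big(\xi(G)+G\,\mathrm{div}\,\xi\big).\tag{A.1}$$

Choose $g,g'\in\mathrm{SL}_2(\mathbb C[[z]])$ with first columns $(a^1,a^2)$ and $(b^1,b^2)$. The entries of $z'=g^{\mathsf T}zg'$ are formal coordinates, because their linear part is invertible. They satisfy $\det z'=q$ and $z'_{11}=a^cz_{ce}b^e$, so $\mathfrak a=(z'_{11},q)$.

The vector fields

$$\xi_1=\frac{\partial}{\partial z'_{22}},\qquad\xi_2=\frac12\sum_{a,b}z'_{ab}\frac{\partial}{\partial z'_{ab}}$$

obey $\xi_1(q)=z'_{11}$ and $\xi_2(q)=q$. Both preserve $\mathfrak a$, and hence all of its powers.

Any element of $\mathfrak a^r$ can be written as $\xi_1(q)G_1+\xi_2(q)G_2$ with $G_i\in\mathfrak a^{r-1}$. By (A.1), its average is $\hbar$ times the average of an element of $\mathfrak a^{r-1}$. Induction gives $\mathbb E(G)=O(\hbar^r)$ for $G\in\mathfrak a^r$. Taking $r=j+1$ proves the claim. ∎
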